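\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.5in, textwidth=6.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\renewcommand{\pmod}[1]{\,\,(\mathrm{mod}\,\,#1)}

\begin{document}

\title[Distributions on partitions by elementary counting]
{Distributions of hook lengths and Betti numbers by elementary counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Craig, Males, and Ono found the limiting distribution, modulo an odd
prime, of the number of $t$-hooks in the partitions of $n$. Their proof uses
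exact formulas for the coefficients of modular forms. We give a short counting
proof. The partitions of $n$ fall into families, each parametrized by the lattice
points in a ball that satisfy one congruence, and for almost every partition this
ball is large. The limiting distribution is therefore the density of solutions
of a quadratic congruence, and this holds for every modulus. The same argument,
with intervals in place of balls, proves their equidistribution theorem for the
Betti numbers of Hilbert schemes of points on $\C^2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $\lambda\vdash n$ if $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is a
\emph{partition} of size $|\lambda|=n$, and let $p(n)$ count these partitions.
By the theorem of Hardy and Ramanujan \cite{HR},
\begin{equation}\label{HR}
p(n)\sim\frac{1}{4\sqrt3\,n}\cdot e^{\pi\sqrt{\frac{2n}{3}}}
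\qquad(n\to\infty).
\end{equation}
Given an integer-valued statistic on partitions, one may ask what share of $p(n)$
belongs to each of its residue classes. Bringmann, Craig, Males, and Ono
\cite{BCMO} answered this for statistics coming from hook lengths and from
Hilbert schemes, using two versions of the Circle Method. Here we obtain their
answers by counting.

We begin with hooks. If $\lambda'$ is the conjugate of $\lambda$, then the node
$(i,j)$ of the diagram of $\lambda$ has \emph{hook length}
$\lambda_i-i+\lambda'_j-j+1$. The hook lengths divisible by $t$ are called
\emph{$t$-hooks}, and they form a multiset $\mathcal H_t(\lambda)$. Put
\[
p_t(a,b;n):=\#\{\lambda\vdash n\ :\ \#\mathcal H_t(\lambda)\equiv a\pmod b\}.
\]
Craig and Pun \cite{CP} treated $b=2$ by Rademacher's method, and discovered that
the two parities are not equally likely if $t$ is odd. The main theorem of
\cite{BCMO} covers all odd primes $b$. For $b\nmid t$, its statement involves the
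integers
\[
D:=\frac{(1-t^2)(1-b^2)}{24}+at-n
\qquad\text{and}\qquad
\mathbb I(D):=\begin{cases}b-1&\text{if }b\mid D,\\-1&\text{if }b\nmid D.\end{cases}
\]
Let $\varepsilon_b$ be $1$ or $i$ according as $b\equiv1$ or $3\pmod4$, let
$\legendre{\cdot}{b}$ be the Legendre symbol, and set
\begin{equation}\label{ct}
c_t(a,b;n):=\frac1b+
\begin{cases}
0&\text{if }b\mid t,\\[4pt]
(-1)^{\frac{(1-t)(b-1)}4}\,\mathbb I(D)\,b^{-\frac{t+1}2}\legendre tb
 &\text{if $b\nmid t$ and $t$ is odd},\\[4pt]
i^{\frac{(1-t)(b-1)}2}\,\varepsilon_b\,b^{-\frac t2}\legendre Db
 &\text{if $b\nmid t$ and $t$ is even}.
\end{cases}
\end{equation}

\begin{theorem}[Theorem 1.1 of \cite{BCMO}]\label{Hooks}
Fix $t\geq2$, an odd prime $b$, and $0\leq a<b$. Then
\[
p_t(a,b;n)\sim\frac{c_t(a,b;n)}{4\sqrt3\,n}\cdot e^{\pi\sqrt{\frac{2n}{3}}}
\qquad(n\to\infty).
\]
For those $n$ with $c_t(a,b;n)=0$, this means that $p_t(a,b;n)=0$.
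\end{theorem}

\begin{corollary}[Corollary 1.2 of \cite{BCMO}]\label{HookLimit}
For $t$ and $b$ as above and $0\leq a_1,a_2<b$, the proportion
$p_t(a_1,b;bn+a_2)/p(bn+a_2)$ tends to $c_t(a_1,b;a_2)$ as $n\to\infty$.
\end{corollary}

The only earlier proof that we know is the one in \cite{BCMO}. It transforms
Han's generating function \cite{Han} at every cusp, applies Zuckerman's exact
formula, locates the dominant terms, and evaluates a Kloosterman sum built from
Dedekind sums. None of these steps occurs below. We show directly that the
limiting proportion is the density of solutions of a quadratic congruence
(Theorem~\ref{Density}). This works for every modulus $b$, and for odd primes the
density is \eqref{ct}.

Our starting point is Littlewood's decomposition of a partition into a core and a
quotient \cite{Littlewood}, with cores parametrized by lattice points as in the
work of Garvan, Kim, and Stanton \cite{GKS}. Two earlier uses of it are close to
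ours. McSpirit and Scheckelhoff \cite{MS} used it to explain why $p_2(a,b;n)$ and
$p_3(a,b;n)$ vanish on certain progressions. Ayyer and Sinha \cite{AS} counted
cores as lattice points in a ball, one coset at a time, and we count them in the
same way. They combined this count with asymptotics for the number of quotients
to obtain a Gamma law for the size of the core, a law due to Lulov and Pittel
\cite{LP} (see also \cite{GOT}). Such a law lives on the scale $\sqrt n$ and does
not detect residue classes. What we add is a grouping of the partitions of $n$
that carries equidistribution from the ball over to partitions, with no need to
estimate the number of quotients. It lets the number of parts equal to $1$ absorb
the constraint on the size, a device that is also used to sample random
partitions \cite{AD}.

The same grouping handles Hilbert schemes. Let $(\C^2)^{[n]}$ be the Hilbert
scheme of $n$ points on $\C^2$. For coprime positive integers $\alpha,\beta$, the
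torus $T_{\alpha,\beta}:=\{(z^\alpha,z^\beta):z\in\C^\times\}$ scales the
coordinates of $\C^2$, and its fixed locus $((\C^2)^{[n]})^{T_{\alpha,\beta}}$ is
the \emph{quasihomogeneous Hilbert scheme}. Put
\[
B(a,b;X):=\sum_{j\equiv a\pmod b}\dim H_j(X,\Q),
\qquad
d(a,b):=\begin{cases}
1/b&\text{if $b$ is odd},\\
2/b&\text{if $b$ and $a$ are even},\\
0&\text{if $b$ is even and $a$ is odd}.
\end{cases}
\]

\begin{theorem}[Theorem 1.4 and Corollary 1.5 of \cite{BCMO}]\label{Betti}
Fix $0\leq a<b$. Let $X_n$ be $(\C^2)^{[n]}$, or let it be
$((\C^2)^{[n]})^{T_{\alpha,\beta}}$ with $\alpha,\beta$ fixed. Then, as
$n\to\infty$,
\[
\frac{B(a,b;X_n)}{p(n)}\to d(a,b)
\qquad\text{and}\qquad
B(a,b;X_n)\sim\frac{d(a,b)}{4\sqrt3\,n}\cdot e^{\pi\sqrt{\frac{2n}{3}}}.
\]
If $d(a,b)=0$, then $B(a,b;X_n)=0$ for all $n$.
\end{theorem}

In \cite{BCMO} this is proved by Euler--Maclaurin summation and Wright's Circle
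Method, an approach that Cesana, Craig, and Males \cite{CCM} extended to many
other statistics.

\begin{remark}
Summing either asymptotic formula over $a$ gives back \eqref{HR}, so that formula
cannot be avoided. We need it only at the very end, to replace $p(n)$ by its
asymptotic value. We neither use nor recover the exact formula for $p_t(a,b;n)$
and the asymptotics of infinite products that \cite{BCMO} obtains along the way.
\end{remark}

Section~\ref{Section2} proves the density theorem for an arbitrary modulus. In
Section~\ref{Section3} we compute the density for odd primes, which gives
Theorem~\ref{Hooks} and Corollary~\ref{HookLimit}. Section~\ref{Section4} proves
Theorem~\ref{Betti}, and Section~\ref{Section5} contains examples.

\section{The distribution of $t$-hooks for an arbitrary modulus}\label{Section2}

\subsection{Statement of the result}

Fix $t\geq2$, and let
\[
\Lambda:=\{x=(x_0,\dots,x_{t-1})\in\Z^t\ :\ x_0+\dots+x_{t-1}=0\}.
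\]
This is a lattice of rank $t-1$ with coordinates $x_1,\dots,x_{t-1}$. With
$\|\cdot\|$ the Euclidean norm, define
\begin{equation}\label{Qdef}
Q(x):=\frac t2\|x\|^2+\sum_{j=0}^{t-1}jx_j
=t\sum_{1\leq i\leq j\leq t-1}x_ix_j+\sum_{j=1}^{t-1}jx_j
\qquad(x\in\Lambda).
\end{equation}
By the second expression, $Q(x)$ modulo an integer $M$ depends only on $x$ modulo
$M\Lambda$, and $Q$ takes every value modulo $t$. We may therefore define
\begin{equation}\label{rho}
\rho_t(a,b;n):=
\frac{\#\{x\in\Lambda/bt\Lambda\ :\ Q(x)\equiv n-at\pmod{bt}\}}
     {\#\{x\in\Lambda/bt\Lambda\ :\ Q(x)\equiv n\pmod t\}}.
\end{equation}

\begin{theorem}\label{Density}
For all integers $t\geq2$, $b\geq1$, and $a$, we have
\[
p_t(a,b;n)=\big(\rho_t(a,b;n)+o(1)\big)\,p(n)\qquad(n\to\infty).
\]
Moreover, $p_t(a,b;n)=0$ whenever $\rho_t(a,b;n)=0$.
\end{theorem}

\subsection{Three classical facts}

The following lemmas are well known, and we include their proofs for
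completeness. The first is the core--quotient decomposition
\cite{Littlewood,GKS}, in which $x$ encodes the core.

\begin{lemma}\label{Abacus}
There is a bijection $\lambda\mapsto(x;\mu^0,\dots,\mu^{t-1})$ from the set of all
partitions onto the set of tuples consisting of a point $x\in\Lambda$ and $t$
partitions, such that
\begin{equation}\label{size}
\#\mathcal H_t(\lambda)=|\mu^0|+\dots+|\mu^{t-1}|
\qquad\text{and}\qquad
|\lambda|=Q(x)+t\cdot\#\mathcal H_t(\lambda).
\end{equation}
In particular, taking every $\mu^j$ empty shows that $Q\geq0$ on $\Lambda$.
\end{lemma}

\begin{proof}
Consider the sets $S\subset\Z$ that differ from $\Z_{<0}$ in finitely many
elements. Each has the form $S=\{\mu_i-i+c:i\geq1\}$ for a unique partition $\mu$,
padded with zeros, and a unique integer $c$, its \emph{charge}. With
$\sigma:=\mathbf 1_S-\mathbf 1_{\Z_{<0}}$, we have
\begin{equation}\label{charge}
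\sum_{k\in\Z}\sigma(k)=c
\qquad\text{and}\qquad
\sum_{k\in\Z}k\,\sigma(k)=|\mu|+\frac{c(c-1)}2.
\end{equation}
Indeed, this is clear for empty $\mu$, and adding a node to $\mu$ raises one
element of $S$ by $1$. Tracing the boundary of the diagram shows that
$\Z\setminus S=\{j-1-\mu'_j+c:j\geq1\}$ (see \cite[I.(1.7)]{Macdonald}). The
difference $(\mu_i-i)-(j-1-\mu'_j)$ is positive exactly when $(i,j)$ is a node,
and then it is the hook length. So the nodes of $\mu$ correspond to the pairs
$k<l$ with $k\notin S$ and $l\in S$, the hook length being $l-k$.

Now let $S$ have partition $\lambda$ and charge $0$. For $0\leq j<t$, let $\mu^j$
and $x_j$ be the partition and charge of $\{k:tk+j\in S\}$. Charges add under this
splitting, by the first formula in \eqref{charge}, so we obtain a bijection as
stated. The $t$-hooks of $\lambda$ come from the pairs with $k\equiv l\pmod t$,
and these pairs correspond to the nodes of the $\mu^j$. Finally, splitting the
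second sum in \eqref{charge} according to $k$ modulo $t$ gives
\[
|\lambda|=\sum_{j=0}^{t-1}\left(t|\mu^j|+t\,\frac{x_j(x_j-1)}2+jx_j\right)
=t\sum_{j=0}^{t-1}|\mu^j|+Q(x).\qedhere
\]
\end{proof}

Next we complete the square, as in \cite[Section 3]{AS}. The vector $\delta$ with
coordinates $\delta_j:=\frac{2j-t+1}{2t}$, for $0\leq j<t$, has coordinate sum
zero, and
\begin{equation}\label{square}
Q(x)=\frac t2\|x+\delta\|^2-\frac t2\|\delta\|^2,
\qquad\text{where}\qquad
\frac t2\|\delta\|^2=\frac{t^2-1}{24}.
\end{equation}

\begin{lemma}\label{Ball}
Fix $M\geq1$. As $R\to\infty$, each coset of $M\Lambda$ in $\Lambda$ contains
$(C+o(1))R^{\frac{t-1}2}$ points with $Q(x)\leq R$, where $C>0$ is the same for
all cosets.
\end{lemma}

\begin{proof}
By \eqref{square}, the inequality $Q(x)\leq R$ defines a ball of radius
$r\sim\sqrt{2R/t}$ in the real span of $\Lambda$. Attach a translate of a fixed
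fundamental cell of $M\Lambda$ to each point of the coset in this ball. The union
of these cells lies between two concentric balls of radius $r+O(1)$. Now compare
volumes.
\end{proof}

The last fact is immediate from \eqref{HR}, but it is much more elementary than
that formula (see \cite{BE} for general results of this kind).

\begin{lemma}\label{Ratio}
For fixed $k\geq1$, we have $p(n)-p(n-k)=o(p(n))$ as $n\to\infty$.
\end{lemma}

\begin{proof}
It suffices to treat $k=1$, where the difference counts the partitions of $n$
with no part $1$. Fix $L\geq1$. Breaking one part of such a partition into $1$'s
gives a partition of $n$, from which we can recover both the original partition
and the size of the broken part. So at most $p(n)/L$ of them have more than $L$
different part sizes. The others number at most $(n+1)^{2L}$. This is $o(p(n))$,
because every subset of $\{2,\dots,\lfloor\sqrt n\rfloor\}$ can be padded with
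$1$'s to a partition of $n$. Since $L$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Density}}

Identify each $\lambda\vdash n$ with its tuple $(x;\mu^0,\dots,\mu^{t-1})$. By
\eqref{size},
\begin{equation}\label{congruence}
\#\mathcal H_t(\lambda)\equiv a\pmod b
\quad\Longleftrightarrow\quad
Q(x)\equiv n-at\pmod{bt}.
\end{equation}
This proves the claim about vanishing.

Let $u$ be the number of parts of $\mu^0$ equal to $1$, and let $\nu$ be the tuple
$(\mu^0,\dots,\mu^{t-1})$ with these $u$ parts deleted. Group the partitions of
$n$ into \emph{families} according to $\nu$. Fix a family, and put $R:=n-t|\nu|$,
where $|\nu|$ is the total size of $\nu$. By Lemma~\ref{Abacus}, its members
correspond to the pairs $(x,u)\in\Lambda\times\Z_{\geq0}$ with
\begin{equation}\label{family}
Q(x)+tu=R.
\end{equation}
Hence $\lambda\mapsto x$ is a bijection from the family onto
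\[
\{x\in\Lambda\ :\ Q(x)\leq R,\ \ Q(x)\equiv n\pmod t\}.
\]

Let $\epsilon>0$. The congruence in this set and the one in \eqref{congruence}
each select a union of cosets of $bt\Lambda$, and there are only finitely many
such unions. By Lemma~\ref{Ball}, there is therefore an integer $K\geq1$,
independent of $n$, such that in every family with $R\geq tK$ the proportion of
members satisfying \eqref{congruence} is within $\epsilon$ of $\rho_t(a,b;n)$.

The members of the remaining families have $u<K$, by \eqref{family} and $Q\geq0$.
Exactly $p(n)-p(n-tK)$ partitions of $n$ have $u<K$, because deleting $K$ parts
equal to $1$ from $\mu^0$ is a bijection from the partitions of $n$ with $u\geq K$
onto the partitions of $n-tK$. Summing over all families gives
\[
\big|p_t(a,b;n)-\rho_t(a,b;n)\,p(n)\big|\leq\epsilon\,p(n)+p(n)-p(n-tK).
\]
By Lemma~\ref{Ratio}, the right-hand side is at most $2\epsilon\,p(n)$ for large
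$n$. \qed

\section{Proof of Theorem~\ref{Hooks} and Corollary~\ref{HookLimit}}\label{Section3}

It is enough to show that, for odd primes $b$,
\begin{equation}\label{goal}
\rho_t(a,b;n)=c_t(a,b;n).
\end{equation}
Indeed, $c_t(a,b;n)$ has period $b$ in $n$, so Theorem~\ref{Density} then gives
Corollary~\ref{HookLimit}. Periodicity also shows that the nonzero values of
$c_t(a,b;n)$ are bounded away from zero. Hence Theorem~\ref{Density} gives
$p_t(a,b;n)=(1+o(1))\,c_t(a,b;n)\,p(n)$, and Theorem~\ref{Hooks} follows from
\eqref{HR}.

\subsection{The case $b\mid t$}\label{Divides}

Let $v:=(-t,t,0,\dots,0)\in\Lambda$. Since $bt\mid t^2$, \eqref{Qdef} gives
\[
Q(x+v)-Q(x)=t^2(x_1-x_0)+t^3+t\equiv t\pmod{bt}.
\]
Translation by $v$ therefore shows that the numerator of \eqref{rho} is the same
for $a$ and $a-1$. The $b$ numerators add up to the denominator, so
$\rho_t(a,b;n)=\frac1b$.

\subsection{The case $b\nmid t$}

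By the Chinese Remainder Theorem, the conditions modulo $t$ cancel in \eqref{rho},
leaving
\begin{equation}\label{coprime}
\rho_t(a,b;n)=b^{1-t}\cdot\#\{x\in\Lambda/b\Lambda\ :\ Q(x)\equiv n-at\pmod b\}.
\end{equation}
As $b\nmid2t$, every term of \eqref{square} can be reduced modulo $b$. In
particular $\frac{t^2-1}{24}$ has denominator prime to $b$, even for $b=3$, and
$D\equiv\frac{1-t^2}{24}+at-n\pmod b$. With $y:=x+\delta$, the congruence in
\eqref{coprime} becomes the equation
\[
f(y)+D=0\quad\text{over }\F_b,
\qquad\text{where}\quad f(y):=t\sum_{1\leq i\leq j\leq t-1}y_iy_j.
\]
The form $f$ has matrix $\frac t2(I+J)$, with $J$ the all-ones matrix of order
$t-1$. Its determinant is $\Delta=t\left(\frac t2\right)^{t-1}\neq0$. Writing
$\chi:=\legendre{\cdot}{b}$, we have $\chi(\Delta)=\chi(t)$ for odd $t$, and
$\chi(\Delta)=\chi(2)$ for even $t$.

We count solutions in the textbook way (compare \cite[Section 6.2]{LN}). Let
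$\zeta:=e^{2\pi i/b}$. The Gauss sum $g:=\sum_{h\in\F_b}\chi(h)\zeta^h$ satisfies
\[
g^2=\chi(-1)b,\qquad
\sum_{h\in\F_b}\chi(h)\zeta^{hD}=\chi(D)g,\qquad
\sum_{z\in\F_b}\zeta^{hz^2}=\chi(h)g\quad(h\neq0).
\]
Diagonalizing $f$, we obtain
\[
\rho_t(a,b;n)=\frac1{b^t}\sum_{h\in\F_b}\ \sum_{y\in\F_b^{t-1}}\zeta^{h(f(y)+D)}
=\frac1b+\frac{\chi(\Delta)g^{t-1}}{b^t}\sum_{h\neq0}\chi(h)^{t-1}\zeta^{hD}.
\]
The last sum is $\mathbb I(D)$ for odd $t$, and $\chi(D)g$ for even $t$. Thus
\begin{equation}\label{evaluated}
\rho_t(a,b;n)=\frac1b+
\begin{cases}
\chi(-1)^{\frac{t-1}2}\chi(t)\,\mathbb I(D)\,b^{-\frac{t+1}2}
 &\text{if $t$ is odd},\\[4pt]
\chi(-1)^{\frac t2}\chi(2)\chi(D)\,b^{-\frac t2}
 &\text{if $t$ is even}.
\end{cases}
\end{equation}
For odd $t$ this is \eqref{ct}, because $\chi(-1)=(-1)^{\frac{b-1}2}$. For even $t$
it is \eqref{ct} because $\chi(-1)^{\frac t2}=i^{-\frac{t(b-1)}2}$ and
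$\chi(2)=i^{\frac{b-1}2}\varepsilon_b$; both sides of the last identity are
$1,-1,-1,1$ for $b\equiv1,3,5,7\pmod8$. This proves \eqref{goal}. \qed

\section{Proof of Theorem~\ref{Betti}}\label{Section4}

\subsection{Generating functions for the Betti numbers}

We use the same geometric input as \cite{BCMO}. The first formula below goes back
to Ellingsrud and Str\o mme \cite{ES} (see also G\"ottsche \cite{Gottsche}). The
second is due to Buryak and Feigin \cite{BF} (see also \cite{BFN}).

\begin{theorem}\label{Poincare}
The series $\sum_{n,j\geq0}\dim H_j(X_n,\Q)\,T^jq^n$ equals
\[
\prod_{m\geq1}\frac1{1-T^{2m-2}q^m}
\qquad\text{or}\qquad
\prod_{\substack{m\geq1\\(\alpha+\beta)\nmid m}}\frac1{1-q^m}
\prod_{\substack{m\geq1\\(\alpha+\beta)\mid m}}\frac1{1-T^2q^m},
\]
according as $X_n$ is $(\C^2)^{[n]}$ or $((\C^2)^{[n]})^{T_{\alpha,\beta}}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{Betti}}

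Let $\ell_s(\lambda)$ be the number of parts of $\lambda$ divisible by $s$.
Expanding the products shows that $B(a,b;X_n)$ counts the $\lambda\vdash n$ with
\[
2(n-\ell_1(\lambda))\equiv a\pmod b,
\qquad\text{respectively}\qquad
2\ell_{\alpha+\beta}(\lambda)\equiv a\pmod b.
\]
The congruence $2z\equiv a\pmod b$ has exactly $b\cdot d(a,b)$ solutions $z$ modulo
$b$. In view of \eqref{HR}, it remains to show that, for fixed $s\geq1$, each
residue of $\ell_s$ modulo $b$ is taken by $(\frac1b+o(1))p(n)$ partitions of $n$.

Group the partitions of $n$ into families according to what is left after
deleting all parts equal to $s$ or $2s$. Fix a family, and let $sR$ be the sum of
the deleted parts. Its members are obtained by restoring $x$ parts $2s$ and $R-2x$
parts $s$, for $0\leq x\leq R/2$. These contribute $R-x$ to $\ell_s$, so on the
family $\ell_s$ takes $\lfloor R/2\rfloor+1$ consecutive values, once each.

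Fix an integer $K\geq1$. If $R\geq2K$, then each residue occurs in the family with
proportion within $\frac1K$ of $\frac1b$. The members of the remaining families
have fewer than $2K$ parts equal to $s$. Their number is at most
$p(n)-p(n-2sK)$, which is $o(p(n))$ by Lemma~\ref{Ratio}. Since $K$ is arbitrary,
the proof is complete. \qed

\section{Examples}\label{Section5}

\begin{example}
We list the families of Section~\ref{Section2} for $t=2$ and $n=10$. Here
$Q=2x_1^2+x_1$, and its even values up to $10$ are $0,6,10$, taken at
$x_1=0,-2,2$. The corresponding partitions have $5,2,0$ hooks of even length.
\[
\begin{array}{|l|c|c|c|c|c|c|}
\hline
R&10&8&6&4&2&0\\ \hline
\text{number of families}&1&1&3&5&10&16\\ \hline
\text{values of $\#\mathcal H_2$ on each family}&5,2,0&5,2&5,2&5&5&5\\ \hline
\end{array}
\]
The families account for $3+2+6+5+10+16=42=p(10)$ partitions.
\end{example}

\begin{example}
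For $t=4$, $b=3$, and $3\mid n$, we have $D\equiv a+2\pmod3$. Formula
\eqref{evaluated} gives the densities $\frac49,\frac13,\frac29$ for $a=0,1,2$, in
agreement with the numerical data in \cite{BCMO}.
\end{example}

\begin{example}
The argument of Section~\ref{Divides} applies to any divisor $b$ of $t$, and
\eqref{coprime} holds for any $b$ coprime to $t$. Take $b=2$. For even $t$ both
parities have density $\frac12$. For $t=3$ we have $Q\equiv(x_1+1)x_2\pmod2$, so
the number of $3$-hooks has the parity of $n$ with limiting probability $\frac34$.
Both values agree with \cite{CP}.

For a composite modulus, take $t=2$, $b=9$, and $9\mid n$. Since
$8Q+1=(4x_1+1)^2$, the number $9\rho_2(a,9;n)$ counts the square roots of $2a+1$
modulo $9$. The limiting proportions for $a=0,1,\dots,8$ are therefore
\[
\tfrac29,\quad0,\quad0,\quad\tfrac29,\quad\tfrac13,\quad0,\quad\tfrac29,\quad0,\quad0.
\]
\end{example}

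\end{document}
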